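\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\init}{\vert_{t=0}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finite energy M-K-G without null form estimates]{Finite-energy global well-posedness of the Maxwell-Klein-Gordon system without null form estimates}
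\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Selberg and Tesfahun proved that the Maxwell-Klein-Gordon system (M-K-G) on $\R^{1+3}$ has, in Lorenz gauge, a global and unconditionally unique solution for all finite-energy data. Their proof, like the earlier ones in Coulomb gauge, rests on null structure and bilinear space-time estimates. We give a short proof that uses neither. Weak solutions are obtained by compactness, and they are shown to be unique by an argument of Yudovich type, based on the fact that the endpoint Strichartz estimate fails only by the square root of a logarithm. Conservation of energy and continuity in time follow from uniqueness. The only dispersive input is one elementary kernel bound, which we prove.
\end{abstract}

\maketitle

\section{Introduction}\label{A}

We use coordinates $t=x^0$ and $x=(x^1,x^2,x^3)$ on $\R^{1+3}$, with the metric $\diag(-1,1,1,1)$ and the summation convention. Greek indices range from $0$ to $3$ and roman ones from $1$ to $3$. We write $\partial=(\partial_t,\nabla)$ and $\square=-\partial_t^2+\Delta$.

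The unknowns in the Maxwell-Klein-Gordon system (M-K-G) are a complex scalar field $\phi$ and a real 4-potential $A=(A_0,\bA)$. They determine the covariant derivative, the electromagnetic field and the current:
\begin{equation}\label{A:1}
  D_\mu=\partial_\mu+iA_\mu,\qquad
  \bE=\nabla A_0-\partial_t\bA,\qquad
  \bB=\nabla\times\bA,\qquad
  J_\mu=\im\bigl(\phi\overline{D_\mu\phi}\bigr).
\end{equation}
With $\rho=-J_0$, $\bJ=(J_1,J_2,J_3)$ and a fixed mass $m>0$, the equations are
\begin{gather}
  \label{A:2}
  \nabla\cdot\bE=\rho,\qquad \nabla\times\bB-\partial_t\bE=\bJ,
  \\
  \label{A:3}
  D^\mu D_\mu\phi=m^2\phi.
\end{gather}
The other two Maxwell equations, $\nabla\cdot\bB=0$ and $\partial_t\bB=-\nabla\times\bE$, follow from \eqref{A:1}. The energy is
$$
  \mathcal E(t)=\frac12\int_{\R^3}\Bigl(\sum_\mu\abs{D_\mu\phi}^2+m^2\abs{\phi}^2+\abs{\bE}^2+\abs{\bB}^2\Bigr)\dd x.
$$

A gauge transformation $(\phi,A)\to(e^{i\chi}\phi,A-\partial\chi)$ maps solutions to solutions and does not change $\bE$, $\bB$, $J$ or $\mathcal E$. Under the \emph{Lorenz condition} $\partial^\mu A_\mu=0$, the equations \eqref{A:2} become $\square A=-J$. Under the \emph{Coulomb condition} $\nabla\cdot\bA=0$, the component $A_0$ solves an elliptic equation, and the energy controls $A$ in $\dot H^1$.

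Global regularity for M-K-G is due to Eardley and Moncrief \cite{EM}. Klainerman and Machedon \cite{KM94} reached finite-energy data, in Coulomb gauge, by means of their null form estimates \cite{KM93}. Uniqueness of these solutions in the natural energy class was proved by Masmoudi and Nakanishi \cite{MN}, following work of Zhou \cite{Zhou} on a model equation. Selberg and Tesfahun \cite{ST} then found a null structure in Lorenz gauge, and obtained global existence and unconditional uniqueness there. They use a contraction in $X^{s,b}$ spaces, the product estimates of \cite{DFS}, and an inductive improvement of regularity which places every finite-energy solution in a space where the null form estimates apply. For the temporal gauge see \cite{Yuan,P15}. As far as we know, all existing proofs at this regularity depend on null form estimates.

In this paper we prove the theorem of \cite{ST} without them. Null forms are normally needed because a free wave of finite energy need not belong to $L^2_tL^\infty_x$; see \cite{KM93}. However, its part with frequencies below $N$ has norm $O(\sqrt{\log N})$ in that space, locally in time. This loss is harmless on time intervals of length $c/\log N$, and crossing enough such intervals to reach time $t$ costs a factor $N^{Ct}$. That is too much for a contraction in the energy norm. It is not too much for comparing two solutions whose energy is already known to be bounded. Indeed, if their difference is measured with one derivative less, the frequencies above $N$ contribute only $O(N^{-1/2})$, and $N^{Ct-1/2}\to0$ for small $t$. Thus weak solutions are unique, and the rest of the theorem follows by soft arguments.

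The ingredients have the following origins. The logarithmic Strichartz estimate, and the idea of using it to prove uniqueness, are due to Joly, M\'etivier and Rauch \cite{JMR}, who studied Maxwell's equations in a ferromagnetic medium. Uniqueness arguments that tolerate a logarithmic loss go back to Yudovich \cite{Yud}, and frequency-dependent time intervals are familiar from \cite{BC,BGT}. Constructing weak solutions by compactness goes back to Segal \cite{Segal}, and deducing conservation of energy from uniqueness is a standard device (see \cite{Caz}). Solving in Coulomb gauge and changing gauge afterwards was done in \cite{KM94} for the temporal gauge. What we believe to be new is that the logarithmic estimate closes for the quadratic derivative terms of M-K-G, using nothing but the energy bound.

Section \ref{M} contains the statement of the theorem. In section \ref{N} we write M-K-G in Coulomb gauge as a Hamiltonian system. We solve that system in section \ref{G} and pass to Lorenz gauge in section \ref{L}. The key uniqueness statement is proved in section \ref{U}, which is independent of the arguments in sections \ref{G} and \ref{L}.

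Some notation: We write $a\lesssim b$ for $a\le Cb$, and $\norm{\cdot}_p$ for the norm of $L^p(\R^3)$. The projection $\bP=1-\nabla\Delta^{-1}\nabla\cdot{}$ onto divergence-free fields is a Fourier multiplier, bounded on every $H^s$. We use the Sobolev embeddings $\dot H^1\hookrightarrow L^6$ and $\dot H^{1/2}\hookrightarrow L^3$, and their consequences $L^{6/5}\hookrightarrow H^{-1}$ and $L^{3/2}\hookrightarrow H^{-1/2}$. We also use the inequalities of Hardy and of Hardy-Littlewood-Sobolev (for the latter see \cite[Ch.~V]{Stein}):
$$
  \bigl\lVert\abs{x}^{-1}\alpha\bigr\rVert_2\le2\norm{\nabla\alpha}_2,
  \qquad
  \bigl\lVert\abs{x}^{-2}*\alpha\bigr\rVert_q\lesssim\norm{\alpha}_p
  \quad\bigl(1<p<3,\ \tfrac1q=\tfrac1p-\tfrac13\bigr).
$$

\section{The main result}\label{M}

We prescribe finite-energy data
\begin{equation}\label{M:1}
  (\phi,\partial_t\phi,\bE,\bB)\init=(\phi_0,\phi_1,\bE_0,\bB_0)\in H^1\times L^2\times L^2\times L^2,
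\end{equation}
subject to the constraints
\begin{equation}\label{M:2}
  \nabla\cdot\bE_0=-\im\bigl(\phi_0\overline{\phi_1}\bigr),\qquad \nabla\cdot\bB_0=0.
\end{equation}
The residual gauge freedom is fixed as in \cite{ST}, by taking for the potential the data $(a,\dot a)\in\dot H^1\times L^2$ given by
\begin{equation}\label{M:3}
  a_0=\dot a_0=0,\qquad
  \mathbf a=-\Delta^{-1}\nabla\times\bB_0,\qquad
  \dot{\mathbf a}=-\bE_0.
\end{equation}
Thus $\nabla\cdot\mathbf a=0$ and $\nabla\times\mathbf a=\bB_0$.

\begin{theorem}[Selberg and Tesfahun \cite{ST}]\label{M:Thm}
For all data \eqref{M:1} satisfying \eqref{M:2}, the system \eqref{A:1}--\eqref{A:3} has exactly one global solution with these data such that
\begin{gather*}
  \phi\in C(\R;H^1)\cap C^1(\R;L^2),\qquad \bE,\bB\in C(\R;L^2),
  \\
  A,\partial_tA\in C\bigl(\R;\mathcal D'(\R^3)\bigr),\qquad
  \partial^\mu A_\mu=0,\qquad
  (A,\partial_tA)\init=(a,\dot a),
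\end{gather*}
and $\mathcal E(t)=\mathcal E(0)$ for all $t$.
\end{theorem}

As in \cite[Sect.~7]{ST}, the condition on the energy is understood to include $D\phi\in L^\infty_tL^2_x$, which gives a meaning to $J$. It then follows that $A$ is a function (Lemma \ref{L:Lemma1}), so all products in the equations are ordinary ones.

\begin{remark}
In the arXiv version of \cite{ST} the covariant derivative is printed as $\partial_\mu-iA_\mu$, with the same formula for $J$ as in \eqref{A:1}. For smooth solutions this combination gives $\mathcal E'(t)=-2\int\bE\cdot\bJ\dd x$, so one of the two signs has to be reversed for the energy to be conserved. The two possible corrections are equivalent under $\phi\to\overline\phi$. We have chosen the one that leaves \eqref{M:2} unchanged.
\end{remark}

The proof also yields continuous dependence on the data, and the regularity $A\in C(\R;\dot H^1+H^{1-\delta})$ for all $\delta>0$ found in \cite{ST}; see Remarks \ref{L:Rem} and \ref{U:Rem}. We do not discuss persistence of higher regularity. Since our method relies on the energy bound, it says nothing about rougher data, for which null structure remains the essential tool; see \cite{MS,KRT,P17}.

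\section{Structure of M-K-G in Coulomb gauge}\label{N}

\subsection{The reduced system}
In Coulomb gauge we take as unknown $U=(u,v)$, where
$$
  u=(\phi,\bA),\qquad v=(\psi,\bG),
$$
and $\psi$ and $\bG$ play the roles of $D_0\phi$ and $\partial_t\bA$. The energy space is
$$
  X=\bigl(H^1\times\bP\dot H^1\bigr)\times\bigl(L^2\times\bP L^2\bigr),
$$
regarded as a real Hilbert space. We also use the space $Y$ of pairs $(u,v)\in L^2\times H^{-1}$. For $U\in X$ define
$$
  \rho=-\im\bigl(\phi\overline\psi\bigr),\qquad
  A_0=\Delta^{-1}\rho,\qquad
  \bJ=\im\bigl(\phi\overline{\nabla\phi}\bigr)-\abs{\phi}^2\bA.
$$
The \emph{reduced system}, whose equivalence with M-K-G is checked in Lemma \ref{L:Lemma3}, is
\begin{equation}\label{N:1}
\left\{
\begin{aligned}
  \partial_t\phi&=\psi-iA_0\phi,
  &\qquad
  \partial_t\psi&=(\nabla+i\bA)^2\phi-m^2\phi-iA_0\psi,
  \\
  \partial_t\bA&=\bG,
  &\qquad
  \partial_t\bG&=\Delta\bA+\bP\bJ.
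\end{aligned}
\right.
\end{equation}
We abbreviate it to $\partial_tU=\mathcal F(U)$, where $\mathcal F=(\mathcal F_1,\mathcal F_2)$. Since $\nabla\cdot\bA=0$, it has the form
\begin{equation}\label{N:2}
  \partial_tu=v+f(U),\qquad
  \partial_tv=\Delta u+g(U)+\mathcal P\,q^j(u,\partial_ju).
\end{equation}
Here $\mathcal P=\diag(1,\bP)$, and
\begin{gather*}
  f(U)=(-iA_0\phi,0),\qquad
  g(U)=\bigl(-iA_0\psi-\abs{\bA}^2\phi-m^2\phi,\ -\bP(\abs{\phi}^2\bA)\bigr),
  \\
  q^j(u,\partial_ju)=\bigl(2i\bA\cdot\nabla\phi,\ \im(\phi\overline{\nabla\phi})\bigr).
\end{gather*}
All we shall use about the $q^j$ in the uniqueness proof is that they are real-bilinear maps on $\C\times\R^3$ with constant coefficients.

\subsection{The terms $f$ and $g$}
These are of lower order, both in $X$ and in $Y$.

\begin{lemma}\label{N:Lemma1}
Let $\norm{U}_X,\norm{U'}_X\le R$. Then, with constants depending on $R$,
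\begin{gather}
  \label{N:3}
  \norm{f(U)}_{H^1}+\norm{g(U)}_2\lesssim1,
  \\
  \label{N:4}
  \norm{f(U)-f(U')}_2+\norm{g(U)-g(U')}_{H^{-1}}\lesssim\norm{U-U'}_Y.
\end{gather}
\end{lemma}

\begin{proof}
Set $\norm{h}_*=\norm{h}_\infty+\norm{\nabla h}_3$. Multiplication by $h$ has norm $\lesssim\norm{h}_*$ on $L^2$ and on $H^1$, hence by duality on $H^{-1}$. Moreover,
\begin{equation}\label{N:5}
  h=\Delta^{-1}(\alpha\beta)\quad\Longrightarrow\quad
  \norm{h}_*+\norm{\nabla h}_2\lesssim\norm{\alpha}_{H^1}\norm{\beta}_2.
\end{equation}
Indeed, the $L^\infty$ bound follows from the Cauchy-Schwarz and Hardy inequalities. The bounds on $\nabla h$ follow from the Hardy-Littlewood-Sobolev inequality, as $\alpha\beta\in L^{3/2}\cap L^{6/5}$. In particular $\norm{A_0}_*\lesssim1$. Since also $\norm{u}_6\lesssim1$, we get \eqref{N:3}.

We turn to \eqref{N:4}. The mass term is trivial. The differences of the cubic terms are bounded in $L^{6/5}$, hence in $H^{-1}$, by $C(\norm{u}_6+\norm{u'}_6)^2\norm{u-u'}_2$. The terms $A_0(\phi-\phi')$ and $A_0(\psi-\psi')$ are controlled by $\norm{A_0}_*\norm{U-U'}_Y$. There remain $(A_0-A_0')\phi'$ and $(A_0-A_0')\psi'$. With $h$ as in \eqref{N:5},
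\begin{align*}
  \Bigl\lvert\int(A_0-A_0')\alpha\beta\dd x\Bigr\rvert
  &=\Bigl\lvert\int h\,\im\bigl((\phi-\phi')\overline\psi+\phi'\,\overline{(\psi-\psi')}\bigr)\dd x\Bigr\rvert
  \\
  &\lesssim\norm{h}_*\bigl(\norm{\phi-\phi'}_2\norm{\psi}_2+\norm{\phi'}_{H^1}\norm{\psi-\psi'}_{H^{-1}}\bigr)
  \\
  &\lesssim\norm{\alpha}_{H^1}\norm{\beta}_2\norm{U-U'}_Y.
\end{align*}
Taking $\alpha=\phi'$ and $\beta$ arbitrary bounds the first of these terms in $L^2$. Taking $\beta=\psi'$ and $\alpha$ arbitrary bounds the second in $H^{-1}$.
\end{proof}

The multilinear bounds behind \eqref{N:3}, together with $L^6\cdot L^2\subset L^{3/2}\subset H^{-1}$, show that $\mathcal F\colon X\to Y$ is a continuous polynomial map. In particular it is bounded and Lipschitz on bounded sets.

\subsection{The energy}
For $U\in X$ put
$$
  \Phi(U)=\bigl(\psi,\ (\nabla+i\bA)\phi,\ m\phi,\ \nabla A_0-\bG,\ \nabla\times\bA\bigr),
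  \qquad
  \mathcal E(U)=\tfrac12\norm{\Phi(U)}_2^2.
$$
This is a continuous polynomial on $X$. Note that $\nabla A_0$ and $\bG$ are orthogonal in $L^2$, and that $\norm{\nabla\times\bA}_2=\norm{\bA}_{\dot H^1}$. As in \cite[Sect.~2]{ST}, we have
$$
  \norm{\nabla\phi}_2\le\norm{(\nabla+i\bA)\phi}_2+C\norm{\bA}_{\dot H^1}\norm{\phi}_2^{1/2}\norm{\nabla\phi}_2^{1/2}.
$$
It follows that \emph{a bound on $\mathcal E(U)$ implies a bound on $\norm{U}_X$}.

Let $\angles{\cdot,\cdot}$ be the real $L^2$ pairing, and vary $U$ in a direction $\dot U=(\dot u,\dot v)\in X$ with $\dot u\in H^1$. The variations of $\frac12\norm{\nabla A_0}_2^2$ and $\frac12\norm{(\nabla+i\bA)\phi}_2^2$ are, respectively,
$$
  -\angles{A_0,\dot\rho}=\angles{iA_0\psi,\dot\phi}-\angles{iA_0\phi,\dot\psi}
  \qquad\text{and}\qquad
  -\angles{(\nabla+i\bA)^2\phi,\dot\phi}-\angles{\bP\bJ,\dot\bA}.
$$
Adding the variations of the quadratic terms, we see that \eqref{N:1} is Hamiltonian:
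\begin{equation}\label{N:6}
  \mathrm d\mathcal E(U)\dot U=\angles{\mathcal F_1(U),\dot v}-\angles{\mathcal F_2(U),\dot u}.
\end{equation}

\begin{lemma}\label{N:Lemma2}
If $U_n\rightharpoonup U$ weakly in $X$, then $\mathcal F(U_n)\rightharpoonup\mathcal F(U)$ weakly in $Y$, and $\mathcal E(U)\le\liminf\mathcal E(U_n)$. If moreover $\mathcal E(U_n)\to\mathcal E(U)$, then $U_n\to U$ in $X$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $u_n\to u$ in $L^4_\loc$. Hence $\rho_n\rightharpoonup\rho$ in $L^{6/5}$, so $A_{0,n}\to A_0$ weakly in $\dot H^1$ and strongly in $L^4_\loc$. Each product in $\mathcal F$ and $\Phi$ either has at most three factors, all converging in $L^4_\loc$, or has one such factor and one converging weakly in $L^2$. These products therefore converge as distributions. Being bounded in $H^{-1}$, they converge weakly there, and we may apply $\bP$. Since $\mathcal F(U_n)$ is bounded in $Y$ and $\Phi(U_n)$ in $L^2$, both converge weakly, to $\mathcal F(U)$ and $\Phi(U)$. This proves the first two claims.

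If the energies converge, then $\Phi(U_n)\to\Phi(U)$ strongly in $L^2$. So $v_n\to v$ in $L^2$, $\bA_n\to\bA$ in $\dot H^1$, and $\phi_n\to\phi$ in $L^2$, hence in $L^3$. Then $\bA_n\phi_n\to\bA\phi$ in $L^2$, and therefore $\nabla\phi_n\to\nabla\phi$ in $L^2$.
\end{proof}

\section{Global well-posedness, part I}\label{G}

In this section we solve the reduced system.

\begin{definition}
A \emph{weak solution} is a weakly continuous curve $U\colon\R\to X$ satisfying \eqref{N:1} in the sense of distributions.
\end{definition}

Such a curve is locally bounded in $X$, and $U(t)-U(0)=\int_0^t\mathcal F(U(s))\dd s$ in $Y$.

\begin{theorem}\label{G:Thm1}
Two weak solutions that agree at one time agree at all times.
\end{theorem}

This is proved in section \ref{U}. Granting it, we obtain the following.

\begin{theorem}\label{G:Thm2}
For each $U_0\in X$ there is a unique weak solution with $U(0)=U_0$. It belongs to $C(\R;X)$ and has constant energy. It depends continuously on $U_0$, locally uniformly in time with values in $X$.
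\end{theorem}

\begin{proof}
Let $\Pi_n$ be the Fourier projection onto $\abs{\xi}\le n$. Then
$$
  \partial_tU_n=\Pi_n\mathcal F(U_n),\qquad U_n(0)=\Pi_nU_0,
$$
is an ordinary differential equation in $\Pi_nX$, whose right side is Lipschitz on bounded sets. By \eqref{N:6} and the symmetry of $\Pi_n$, the energy $\mathcal E(U_n)$ is constant. So $U_n$ is global, and it is bounded in $X$ uniformly in $n$ and $t$. By the equation, $\partial_tU_n$ is uniformly bounded in $Y$.

The $U_n$ are thus equicontinuous with values in a closed ball of $X$ equipped with the weak topology, which is compact and metrizable. By the Arzel\`a-Ascoli theorem, a subsequence converges in this topology, locally uniformly in time, to a curve $U$. By Lemma \ref{N:Lemma2} and dominated convergence in the integrated equation, $U$ is a weak solution with $U(0)=U_0$, and
$$
  \mathcal E(U(t))\le\lim\mathcal E(\Pi_nU_0)=\mathcal E(U(0))\qquad\text{for all $t\in\R$}.
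$$
Now repeat the construction from any time $t_1$, with data $U(t_1)$. By Theorem \ref{G:Thm1} we get the same solution, so $\mathcal E(U(0))\le\mathcal E(U(t_1))$. Hence the energy is constant.

Finally, let $V_n$ be weak solutions with $V_n(0)\to U_0$ in $X$, and let $t_n\to t$. The same compactness argument and uniqueness give $V_n(t_n)\rightharpoonup U(t)$. Since
$$
  \mathcal E(V_n(t_n))=\mathcal E(V_n(0))\to\mathcal E(U_0)=\mathcal E(U(t)),
$$
the convergence is strong, by Lemma \ref{N:Lemma2}. The case $V_n=U$ gives continuity in time, and the general case then gives continuous dependence.
\end{proof}

\section{Global well-posedness, part II}\label{L}

We now deduce Theorem \ref{M:Thm} from Theorem \ref{G:Thm2}. The link between the two gauges is the following class, in which no gauge condition is imposed.

\begin{definition}
A pair $(\phi,A)$ is \emph{admissible} if
$$
  \phi\in C(\R;H^1)\cap C^1(\R;L^2),\qquad A\in C(\R;L^3+L^6),\qquad \bE,\bB\in C(\R;L^2).
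$$
\end{definition}

Since $(L^3+L^6)\cdot H^1\subset L^2$, an admissible pair has $D\phi\in C(\R;L^2)$ and $J\in C(\R;L^{3/2})$. Equation \eqref{A:3} then says that $\partial^\mu(D_\mu\phi)=m^2\phi-iA^\mu D_\mu\phi$, and the right side is in $L^{6/5}_\loc$. So if \eqref{A:3} holds, then for every $b\in(H^1_\loc\cap L^6_\loc)(\R^{1+3})$ we find, by mollifying $b$, that
\begin{equation}\label{L:1}
  \partial^\mu(bD_\mu\phi)=(\partial^\mu b-iA^\mu b)D_\mu\phi+m^2b\phi.
\end{equation}
For $b=\overline\phi$ the right side is real. Thus \eqref{A:3} alone implies conservation of charge:
\begin{equation}\label{L:2}
  \partial_t\rho+\nabla\cdot\bJ=0.
\end{equation}

The first lemma is an observation from \cite[Sect.~7]{ST}.

\begin{lemma}\label{L:Lemma1}
Let $J\in L^\infty_\loc(\R;L^{3/2})$. The equation $\square A=-J$, with data $(a,\dot a)\in\dot H^1\times L^2$, has exactly one solution with $A,\partial_tA\in C(\R;\mathcal D')$. It belongs to $C(\R;L^3+L^6)$.
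\end{lemma}

\begin{proof}
Since $L^{3/2}\hookrightarrow H^{-1/2}$, Duhamel's formula gives a solution in $C(\R;\dot H^1+H^{1/2})$. The difference of two solutions, mollified in $x$, is a classical free wave with zero data, so it vanishes.
\end{proof}

\begin{lemma}\label{L:Lemma2}
Let $(\phi,A)$ be an admissible solution of M-K-G. Let $\widetilde A\in C(\R;L^3+L^6)$ be another potential for the same $\bE$ and $\bB$, with $\widetilde\bA(0)=\bA(0)$. Put
$$
  \chi(t)=\int_0^t(A_0-\widetilde A_0)\dd s,\qquad \widetilde\phi=e^{i\chi}\phi.
$$
Then $(\widetilde\phi,\widetilde A)$ is an admissible solution, and $\widetilde D\widetilde\phi=e^{i\chi}D\phi$. In particular the two solutions have the same current and energy.
\end{lemma}

\begin{proof}
The electric fields agree, so $\nabla\chi-\bA+\widetilde\bA$ is independent of $t$, hence zero. Thus $\partial\chi=A-\widetilde A\in C(\R;L^3+L^6)$, and $\partial\widetilde\phi=e^{i\chi}(\partial\phi+i\phi\,\partial\chi)$. This gives $\widetilde D\widetilde\phi=e^{i\chi}D\phi$. It also gives admissibility, because multiplication by $e^{i\chi(t)}$ is strongly continuous in $t$ on $L^2$. Maxwell's equations are unchanged, and \eqref{L:1} with $b=e^{i\chi}$ is \eqref{A:3} for $(\widetilde\phi,\widetilde A)$.
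\end{proof}

\begin{lemma}\label{L:Lemma3}
The relations $\psi=D_0\phi$ and $\bG=\partial_t\bA$ identify the admissible solutions of M-K-G satisfying $\nabla\cdot\bA=0$ and $A\in C(\R;\dot H^1)$ with the solutions $U\in C(\R;X)$ of \eqref{N:1}. Moreover, $\mathcal E(t)=\mathcal E(U(t))$.
\end{lemma}

\begin{proof}
The first line of \eqref{N:1} consists of the definition of $\psi$ and equation \eqref{A:3}. We have $\bE=\nabla A_0-\bG$, so the first equation in \eqref{A:2} is equivalent to $A_0=\Delta^{-1}\rho$. The regularity conditions and the energies then correspond.

It remains to consider $\mathbf R=\partial_t\bE-\nabla\times\bB+\bJ$, which is a distribution in $t$ with values in $H^{-1}$. The last equation in \eqref{N:1} says that $\bP\mathbf R=0$. On the other hand, $\nabla\cdot\mathbf R=0$ by \eqref{L:2}. So that equation is equivalent to $\mathbf R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M:Thm}]
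Set $U_0=\bigl((\phi_0,\mathbf a),(\phi_1,-\bP\bE_0)\bigr)\in X$.

\emph{Existence.} Theorem \ref{G:Thm2} and Lemma \ref{L:Lemma3} give an admissible solution $(\widetilde\phi,\widetilde A)$ with data $U_0$ and constant energy. Let $\bE$, $\bB$, $J$ be its fields and current. Then $\bB(0)=\bB_0$, and $\bE(0)=\bE_0$ by \eqref{M:2}. Define a new potential by
$$
  \square A_0=\rho,\qquad (A_0,\partial_tA_0)\init=(0,0),\qquad
  \bA(t)=\mathbf a+\int_0^t(\nabla A_0-\bE)\dd s.
$$
It has the data \eqref{M:3} and the electric field $\bE$. Since $\partial_t\bB=-\nabla\times\bE$, it also has the magnetic field $\bB$. The quantity $\partial^\mu A_\mu=\nabla\cdot\bA-\partial_tA_0$ vanishes at $t=0$, and its time derivative is $\square A_0-\nabla\cdot\bE=0$. So the Lorenz condition holds, and \eqref{A:2} becomes $\square A=-J$. By Lemma \ref{L:Lemma1}, $A\in C(\R;L^3+L^6)$.

Lemma \ref{L:Lemma2}, with the roles of the two potentials exchanged, now provides $\phi$ such that $(\phi,A)$ is an admissible solution with constant energy. As $\chi$ and $A_0$ vanish at $t=0$, we have $(\phi,\partial_t\phi)\init=(\phi_0,\phi_1)$.

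\emph{Uniqueness.} Let $(\phi,A)$ be any solution as in the theorem. Then $J\in L^\infty_\loc(\R;L^{3/2})$ and $\square A=-J$, so the solution is admissible by Lemma \ref{L:Lemma1}. Define $\widetilde A\in C(\R;\dot H^1)$ by
$$
  \widetilde A_0=\Delta^{-1}\nabla\cdot\bE,\qquad \widetilde\bA=-\Delta^{-1}\nabla\times\bB.
$$
Then $\nabla\cdot\widetilde\bA=0$, $\widetilde\bA(0)=\mathbf a$ and $\partial_t\widetilde\bA=-\bP\bE$, so $\widetilde A$ is a potential for $\bE$ and $\bB$. By Lemmas \ref{L:Lemma2} and \ref{L:Lemma3}, $(\widetilde\phi,\widetilde A)$ corresponds to a solution of \eqref{N:1} with data $U_0$. By Theorem \ref{G:Thm1} it is determined by the data. Hence so is $J$, then $A$ by Lemma \ref{L:Lemma1}, then $\chi$, and finally $\phi=e^{-i\chi}\widetilde\phi$.
\end{proof}

\begin{remark}\label{L:Rem}
If the data \eqref{M:1} converge, then so do the Coulomb solutions, by Theorem \ref{G:Thm2}. Hence, locally uniformly in time, $J$ converges in $L^{3/2}$, and $A$, $\chi$ and $\partial\chi$ converge in $L^3+L^6$. The formulas in Lemma \ref{L:Lemma2} then show that $(\phi,\partial_t\phi,\bE,\bB)$ converges in $H^1\times L^2\times L^2\times L^2$.
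\end{remark}

\section{Unconditional uniqueness}\label{U}

It remains to prove Theorem \ref{G:Thm1}. For a parameter $N\ge3$, set
$$
  S=e^{\Delta/N^2},\qquad \ell=\log N.
$$
All constants below are independent of $N$. Since $1-e^{-r^2}\le\min(r,r^{1/2})$, Plancherel's theorem and Sobolev embedding give
\begin{equation}\label{U:1}
\begin{gathered}
  \norm{(1-S)\alpha}_2\le N^{-1}\norm{\nabla\alpha}_2,\qquad
  \norm{(1-S)\alpha}_3\lesssim N^{-1/2}\norm{\nabla\alpha}_2,
  \\
  \norm{(1-S)\beta}_{H^{-1}}\le N^{-1}\norm{\beta}_2.
\end{gathered}
\end{equation}
Space-time norms are taken over $I\times\R^3$, where $I$ is a compact interval of length $\tau\le1$. We denote by $t_0$ either of its endpoints.

\subsection{Linear estimates}

\begin{lemma}\label{U:Lemma1}
Suppose that $\partial_tw=z+f$ and $\partial_tz=\Delta w+g+\mathcal PF$ on $I$. Then
\begin{align}
  \label{U:2}
  \norm{Sw}_{L^2_tL^\infty_x}
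  &\lesssim\sqrt\ell\,\Bigl(\norm{(w,z)(t_0)}_{\dot H^1\times L^2}+\norm{(f,g)}_{L^1_t(\dot H^1\times L^2)}\Bigr)
  +N\ell\,\norm{F}_{L^2_tL^1_x},
  \\
  \label{U:3}
  \norm{S(w,z)}_{L^\infty_tY}
  &\lesssim\norm{(w,z)(t_0)}_Y+\norm{(f,g)}_{L^1_tY}+\sqrt\ell\,\norm{F}_{L^2_tL^1_x}.
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma$ be a bounded even function on the unit sphere, such as $1$ or an entry of the symbol of $\mathcal P$. Let $K(t,x)$ be the convolution kernel of the multiplier with symbol
$$
  \sigma(\xi/\abs{\xi})\,\abs{\xi}^{-2}\cos(t\abs{\xi})\,e^{-\abs{\xi}^2/N^2}.
$$
We claim that, for any $N>0$,
\begin{equation}\label{U:4}
  \abs{K(t,x)}+N^{-1}\abs{\partial_tK(t,x)}\lesssim k(t):=\frac{N}{1+N\abs{t}}.
\end{equation}
Use polar coordinates $\xi=r\omega$, write the cosine as a sum of two exponentials, and substitute $(r,\omega)\to(-r,-\omega)$ in one of them. Up to constant factors, $K(t,x)$ equals
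$$
  \int_{\mathbb S^2}\sigma(\omega)\int_\R e^{ir(t+x\cdot\omega)}e^{-r^2/N^2}\dd r\dd\omega
  =\sqrt\pi\,N\int_{\mathbb S^2}\sigma(\omega)\,e^{-N^2(t+x\cdot\omega)^2/4}\dd\omega.
$$
So the left side of \eqref{U:4} is $\lesssim N\int_{\mathbb S^2}(1+N\abs{t+x\cdot\omega})^{-2}\dd\omega$. This integral is always at most $4\pi$, and it is $\lesssim(1+N\abs{t})^{-2}$ if $\abs{x}\le\abs{t}/2$. If $\abs{x}>\abs{t}/2$, it equals
$$
  \frac{2\pi}{\abs{x}}\int_{-\abs{x}}^{\abs{x}}\frac{\mathrm ds}{(1+N\abs{t+s})^2}\lesssim\frac1{N\abs{x}}\lesssim\frac1{N\abs{t}}.
$$
This proves \eqref{U:4}. Note that $\int_{-1}^1k\dd t\lesssim\ell$.

Now let $T_\pm F=\int_Ie^{\pm is\abs{\nabla}}\abs{\nabla}^{-1}SF(s)\dd s$. By \eqref{U:4}, with $N/\sqrt2$ in place of $N$, and Young's inequality,
\begin{equation}\label{U:5}
\begin{aligned}
  \sum_\pm\norm{T_\pm F}_2^2
  &=2\int_I\int_I\bigl\langle\cos((t-s)\abs{\nabla})\abs{\nabla}^{-2}S^2F(s),F(t)\bigr\rangle\dd s\dd t
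  \\
  &\lesssim\int_I\int_Ik(t-s)\norm{F(s)}_1\norm{F(t)}_1\dd s\dd t
  \lesssim\ell\,\norm{F}_{L^2_tL^1_x}^2.
\end{aligned}
\end{equation}
The dual of \eqref{U:5} is the logarithmic Strichartz estimate (compare \cite{JMR})
\begin{equation}\label{U:6}
  \bigl\lVert Se^{\pm it\abs{\nabla}}\abs{\nabla}^{-1}\beta\bigr\rVert_{L^2_tL^\infty_x}\lesssim\sqrt\ell\,\norm{\beta}_2.
\end{equation}

Represent $(w,z)$ by Duhamel's formula. The contributions of the data and of $(f,g)$ satisfy \eqref{U:2} by \eqref{U:6} and Minkowski's inequality. They satisfy \eqref{U:3} because the free wave propagator is uniformly bounded on $Y$ for times $\abs{t}\le1$. The contributions of $F$ to $Sw$ and to $\abs{\nabla}^{-1}Sz$ are
$$
  \int_{t_0}^t\frac{\sin((t-s)\abs{\nabla})}{\abs{\nabla}}S\mathcal PF(s)\dd s
  \qquad\text{and}\qquad
  \int_{t_0}^t\frac{\cos((t-s)\abs{\nabla})}{\abs{\nabla}}S\mathcal PF(s)\dd s.
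$$
Both are $\lesssim\sqrt\ell\,\norm{F}_{L^2_tL^1_x}$ in $L^2_x$, by \eqref{U:5} on the interval between $t_0$ and $t$, since $\mathcal P$ is bounded on $L^2$. This completes \eqref{U:3}. The operator in the first integral has a kernel with entries of the form $-\partial_tK(t-s,x)$. So that integral is $\lesssim N\int_Ik(t-s)\norm{F(s)}_1\dd s$ in $L^\infty_x$, and Young's inequality completes \eqref{U:2}.
\end{proof}

\subsection{Estimate for a single solution}

\begin{lemma}\label{U:Lemma2}
For each $R$ there is $c\in(0,1]$ with the following property. If $U$ is a weak solution with $\norm{U(t)}_X\le R$ on $I$, and $\tau\ell\le c$, then
$$
  \norm{Su}_{L^1_tL^\infty_x}\lesssim\sqrt{\tau\ell},
$$
with a constant depending only on $R$ and $m$.
\end{lemma}

\begin{proof}
The quantity $M=\norm{Su}_{L^2_tL^\infty_x}$ is finite, since $S$ maps $L^6$ to $L^\infty$. In \eqref{N:2}, split
$$
  q^j(u,\partial_ju)=q^j(Su,\partial_ju)+q^j\bigl((1-S)u,\partial_ju\bigr).
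$$
The first term is $O(\sqrt\tau M)$ in $L^1_tL^2_x$, and we add its image under $\mathcal P$ to $g$. The second is $O(\sqrt\tau N^{-1})$ in $L^2_tL^1_x$, by \eqref{U:1}, and we take it as $F$. Then \eqref{U:2} and \eqref{N:3} give
$$
  M\lesssim\sqrt\ell+\sqrt{\tau\ell}\,M+\sqrt\tau\,\ell.
$$
If $\tau\ell\le c$ with $c$ small, it follows that $M\lesssim\sqrt\ell$. Now apply the Cauchy-Schwarz inequality in $t$.
\end{proof}

\subsection{The difference estimate}

\begin{proof}[Proof of Theorem \ref{G:Thm1}]
Let $U$ and $U'$ be weak solutions with $U(0)=U'(0)$. Fix $T>0$ and a bound $R$ for both solutions in $X$ on $[-T,T]$; constants may depend on $R$. By the integrated equation, $(w,z)=U-U'$ belongs to $C(\R;Y)$. Put
$$
  d(t)=\norm{(w,z)(t)}_Y,\qquad d_I=\sup_{t\in I}d(t),
$$
where $I\subset[-T,T]$ has length $\tau\le c/\ell$, with $c$ as in Lemma \ref{U:Lemma2}.

In the difference of the quadratic terms we move the derivative off $w$:
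$$
  q^j(u,\partial_ju)-q^j(u',\partial_ju')=\partial_jq^j(u,w)+F,
  \qquad
  F=q^j(w,\partial_ju')-q^j(\partial_ju,w).
$$
By the Cauchy-Schwarz inequality, $\norm{F}_{L^2_tL^1_x}\lesssim\sqrt\tau\,d_I$. For the other term, \eqref{U:1} gives at each time
$$
  \norm{\mathcal P\partial_jq^j(u,w)}_{H^{-1}}
  \lesssim\norm{Su}_\infty\norm{w}_2+\norm{(1-S)u}_3\norm{w}_6
  \lesssim\norm{Su}_\infty\,d_I+N^{-1/2}.
$$
By Lemma \ref{U:Lemma2}, its norm in $L^1_tH^{-1}$ is therefore $\lesssim\sqrt{\tau\ell}\,d_I+N^{-1/2}$. By \eqref{N:4}, the differences of $f$ and $g$ are $O(\tau d_I)$ in $L^1_tY$. Finally, $\norm{(1-S)(w,z)}_Y\lesssim N^{-1}$ by \eqref{U:1}. Applying \eqref{U:3}, and noting that $\tau\le\sqrt{\tau\ell}$, we obtain
$$
  d_I\lesssim d(t_0)+N^{-1/2}+\sqrt{\tau\ell}\,d_I.
$$
After decreasing $c$ we can absorb the last term. So there is $C_1\ge2$, independent of $N$, such that
\begin{equation}\label{U:7}
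  d_I+N^{-1/2}\le C_1\bigl(d(t_0)+N^{-1/2}\bigr)
\end{equation}
for every $I\subset[-T,T]$ of length at most $c/\ell$.

A time $t\in[-T,T]$ is reached from $0$ in at most $1+\abs{t}\ell/c$ such steps. Since $d(0)=0$, iteration of \eqref{U:7} yields
$$
  d(t)\le C_1^{1+\abs{t}\ell/c}N^{-1/2}=C_1N^{\kappa\abs{t}-1/2},
  \qquad \kappa=c^{-1}\log C_1.
$$
Letting $N\to\infty$, we find that $d(t)=0$ whenever $\abs{t}\le\min(T,1/(4\kappa))$. As $\kappa$ depends only on $R$ and $m$, finitely many repetitions give $U=U'$ on $[-T,T]$, and $T$ was arbitrary.
\end{proof}

This completes the proof of Theorem \ref{M:Thm}.

\begin{remark}\label{U:Rem}
Summing Lemma \ref{U:Lemma2} over $O(\ell)$ intervals shows that, in Coulomb gauge, $\norm{S\phi}_{L^1_tL^\infty_x}\lesssim\ell$ on any bounded time interval. Splitting $\phi=S\phi+(1-S)\phi$ in the first factor of $J=\im(\phi\overline{D\phi})$ then writes $J$ as a term which is $O(\ell)$ in $L^1_tL^2_x$ plus a term which is $O(N^{-1/2})$ in $L^1_tL^{6/5}_x\subset L^1_tH^{-1}$. Hence the part of $J$ with frequencies $\abs{\xi}\le\sqrt N$ is $O(\log N)$ in $L^1_tL^2_x$, and so $J\in L^1_\loc(\R;H^{-\delta})$ for every $\delta>0$. By Duhamel's formula, the Lorenz potential satisfies $A\in C(\R;\dot H^1+H^{1-\delta})$ and $\partial_tA\in C(\R;H^{-\delta})$.
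\end{remark}

\end{document}
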